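\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Seg}{Seg}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}

\begin{document}
\title[Vogan's conjecture for Hecke-Clifford algebras]{A short proof of Vogan's conjecture for degenerate affine Hecke-Clifford algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K.~Y.~Chan proved that a nonzero Dirac cohomology determines the central character, for a class of superalgebras containing the degenerate affine Hecke-Clifford algebras of classical types. We give a short proof which uses neither the associated graded algebra nor the Koszul complex. In a suitable basis of ordered words, the supercommutator with the Dirac element doubles a letter, up to shorter words, and deleting the first letter is a homotopy for it. This also gives a formula for the homomorphism to the center of the Sergeev algebra. Separately, we show that one of the two hypotheses of the theorem follows from the other.
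\end{abstract}

\maketitle

\section{Introduction}

All algebras below are unital, associative and defined over $\mathbb C$. Degenerate affine Hecke-Clifford algebras stand to the projective representations of a Weyl group $W$ as degenerate affine Hecke algebras stand to the linear ones. They are due to Nazarov \cite{Na} in type $A$ and to Khongsap and Wang \cite{KW} in the other classical types.

Chan \cite{Ch} developed Dirac cohomology for a class of superalgebras $\cH_W$ which includes these. The class is defined by two properties, called (*) and (**). Each $\cH_W$ contains a finite-dimensional subalgebra $\Seg(W)$ and an odd element $D$, and each $\cH_W$-module $(\pi,X)$ gives a $\Seg(W)$-module
\[ H_D(X)=\ker\pi(D)/(\ker\pi(D)\cap\im\pi(D)). \]
The main result \cite[Theorems 3.4 and 3.5]{Ch} is an analogue of Vogan's conjecture. There is a canonical homomorphism $\zeta:Z(\cH_W)_0\to Z(\Seg(W))_0$ of even centers, and for irreducible $X$, any irreducible submodule of $H_D(X)$ determines the central character of $X$ through $\zeta$.

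Chan's proof follows the method of Huang and Pand\v zi\'c \cite{HP}, as adapted to Hecke algebras by Barbasch, Ciubotaru and Trapa \cite{BCT}. Let $d$ be the supercommutator with $D$. One passes to the associated graded algebra, identifies a subalgebra of it with a Koszul complex, and quotes the cohomology of that complex. One then extends the answer to the whole graded algebra, takes invariants, and lifts it back to $\cH_W$. Ciubotaru's simplified treatment for Drinfeld's Hecke algebras \cite[Section 3]{Ci} and Flake's generalization \cite{Fl} keep this plan. For Lie algebras, Alekseev and Meinrenken \cite{AM} gave a short proof through a symmetrization map from the Weil algebra to a noncommutative differential algebra. It does not apply directly here, as $d^2$ need not vanish on $\cH_W$.

Our aim is to prove Chan's result, in full generality, by a computation in $\cH_W$ itself. One has $D=b_1+\dots+b_n$, where the ordered words in the $b_i$ form a basis of $\cH_W$ over $\Seg(W)$ and
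\[ d(b_i)\in 2b_i^2+\Seg(W). \]
Thus, up to shorter words, $d$ is twice the alternating sum of the ways to double a letter. Doubling a letter keeps a word ordered, so no reordering is needed. The operator $K$ which deletes the first letter and divides by $2$ is then a homotopy for $d$, again up to shorter words. This observation (Lemma \ref{lem key}) replaces the graded algebra, the Koszul complex and its cohomology. If $P$ denotes averaging over $W$ and the Clifford generators, we obtain
\[ \zeta(z)=(1-dPK)^k(z) \]
for $z$ of filtration degree at most $k$. The same step proves that $\zeta(z)$ is unique. No result of \cite{Ch} is used in the proof.

Several ingredients are not new. The derivation $d$, the restriction to invariants, the descent on the degree and the final passage to modules come from \cite{HP,BCT,Ch}, and the check that $\zeta$ is multiplicative is a variant of the one in \cite{Ci}. The cancellation in Lemma \ref{lem key} is of the kind that contracts a bar complex (see \cite[Chapter 8]{We}). Iterating an approximate homotopy is a standard device of homological perturbation theory (see \cite{Cr}). What appears to be new is that $d$ has this simplicial form in the basis of ordered words, and also Theorem \ref{thm square}, which shows that (**) is a consequence of (*).

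Section \ref{s prelim} fixes conventions. Section \ref{s main} states and proves the main theorems. Section \ref{s square}, which is not needed for that proof, removes the hypothesis (**).

\section{Preliminaries}\label{s prelim}

\subsection{Notation for superalgebras}
For a superalgebra $\mathcal B=\mathcal B_0\oplus\mathcal B_1$, we write $|h|\in\mathbb Z_2$ for the parity of a homogeneous element $h$. Formulas involving parities are extended linearly. Elements $h,h'$ supercommute if $hh'=(-1)^{|h||h'|}h'h$. The bracket $[h,h']=hh'-h'h$ is always the ordinary commutator, and $\Ad(g)h=ghg^{-1}$.

\subsection{Central characters}
Let $Z(\mathcal B)_0$ be the even part of the center of $\mathcal B$. A module $(\pi,X)$ has central character $\chi_\pi:Z(\mathcal B)_0\to\mathbb C$ if each $z\in Z(\mathcal B)_0$ acts by the scalar $\chi_\pi(z)$. Our algebras have at most countable dimension, so by Schur's lemma their irreducible modules and irreducible supermodules have central characters.

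\section{Dirac cohomology for $\cH_W$}\label{s main}

\subsection{The algebra $\cH_W$ and its Dirac element}
Let $W$ be a finite real reflection group. Let $V$ be a representation of $W$ with an invariant inner product and an orthogonal basis $a_1,\dots,a_n$. For $w\in W$, write $w(a_i)=\sum_jm_{ji}(w)a_j$.

\begin{definition}[{\cite[Definition 3.1]{Ch}}]
Let $\cH_W$ be a superalgebra generated by an even subalgebra $\mathbb C[W]$, even elements $a_1,\dots,a_n$ and odd elements $c_1,\dots,c_n$. Let $\Seg(W)$ be the subalgebra generated by $W$ and the $c_i$. We say that $\cH_W$ has \emph{property} (*) if the elements
\[ a_1^{k_1}\cdots a_n^{k_n}c_1^{\epsilon_1}\cdots c_n^{\epsilon_n}w\qquad(k_i\ge0,\ \epsilon_i\in\{0,1\},\ w\in W) \]
form a basis and the following hold for all $w\in W$, all $i$ and all $j\ne i$:
\begin{gather}
wa_iw^{-1}=\sum_lm_{li}(w)a_l,\qquad wc_iw^{-1}=\sum_lm_{li}(w)c_l,\label{rel w}\\
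c_ia_i=-a_ic_i,\qquad c_ja_i=a_ic_j,\qquad c_i^2=-1,\qquad c_ic_j=-c_jc_i,\label{rel c}\\
[a_i,a_j]c_ic_j\in\Seg(W).\label{rel a}
\end{gather}
\end{definition}

From now on $\cH=\cH_W$ has property (*), and $\cS=\Seg(W)$. Let $\cA\subset\cH$ be the supersubspace of elements which supercommute with $\cS$. Note that $(\cA\cap\cS)_0=Z(\cS)_0$. Put
\[ b_i=a_ic_i,\qquad D=b_1+\dots+b_n,\qquad d(h)=Dh-(-1)^{|h|}hD. \]
Since $D$ is odd,
\begin{equation}\label{eq leibniz}
d(hh')=d(h)h'+(-1)^{|h|}h\,d(h'),\qquad d^2(h)=[D^2,h].
\end{equation}

\begin{definition}[{\cite[Definition 3.3]{Ch}}]
The algebra $\cH$ has \emph{property} (**) if $D^2$ commutes with $\cA$, that is, if $d^2(\cA)=0$.
\end{definition}

An \emph{ordered word} of length $k\ge0$ is a product $b_{i_1}\cdots b_{i_k}$ with $i_1\le\dots\le i_k$. Let $F_k$ be the sum of the spaces $u\cS$, where $u$ runs over the ordered words of length at most $k$. In particular $F_0=\cS$. We record three direct consequences of (*).

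\begin{lemma}\label{lem basic}
\begin{enumerate}
\item $D$ commutes with $W$ and anticommutes with each $c_i$. Hence $d(\cS)=0$.
\item $d(b_i)=2b_i^2+r_i$ with $r_i\in\cS_0$.
\item The ordered words are a basis of $\cH$ as a right $\cS$-module, and $F_jF_k\subset F_{j+k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{rel c}, $c_ib_j=-b_jc_i$ for all $i,j$. Conjugation by $w$ preserves the Clifford relations, so the matrix $(m_{li}(w))$ is orthogonal. Then \eqref{rel w} gives $wDw^{-1}=D$.

(2) For $j\ne i$, we have $b_ib_j+b_jb_i=[a_i,a_j]c_ic_j\in\cS_0$. Take $r_i$ to be the sum of these elements over $j\neq i$.

(3) The word $b_{i_1}\cdots b_{i_k}$ is $a_{i_1}\cdots a_{i_k}$ times the unit $\pm c_{i_1}\cdots c_{i_k}$ of $\cS$. This proves the first claim. The second follows by the usual straightening, since $\cS a_i\subset\sum_la_l\cS$ and $[a_i,a_j]\in\cS$.
\end{proof}

\subsection{Relation between the central characters}
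The next two theorems contain Theorems 3.4 and 3.5 of \cite{Ch}. In both, $\cH$ has properties (*) and (**).

\begin{theorem}\label{thm centers}
Each $z\in Z(\cH)_0$ is congruent modulo $\im d$ to exactly one element $\zeta(z)$ of $Z(\cS)_0$. The map $\zeta:Z(\cH)_0\to Z(\cS)_0$ is an algebra homomorphism.
\end{theorem}

\begin{theorem}\label{thm vogan}
Let $(\pi,X)$ be any $\cH$-module. Then $H_D(X)$ is naturally an $\cS$-module, and each $z\in Z(\cH)_0$ acts on it as $\zeta(z)$ does. In particular, suppose that $X$ is an irreducible supermodule and that $(\sigma,U)$ is an irreducible $\cS$-module with $\Hom_{\cS}(U,H_D(X))\ne0$. Then
\[ \chi_\pi=\chi_\sigma\circ\zeta. \]
\end{theorem}

\subsection{Proof of Theorems \ref{thm centers} and \ref{thm vogan}}
Define an odd linear map $K:\cH\to\cH$ by
\[ K(s)=0,\qquad K(b_{i_1}b_{i_2}\cdots b_{i_k}s)=\tfrac12\,b_{i_2}\cdots b_{i_k}s\qquad(s\in\cS,\ i_1\le\dots\le i_k). \]

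\begin{lemma}\label{lem key}
If $h\in F_k$ and $k\ge1$, then $h-dKh-Kdh\in F_{k-1}$.
\end{lemma}

\begin{proof}
Both $d$ and $K$ commute with right multiplication by $\cS$ and vanish on $\cS$. So it suffices to treat an ordered word $u$ of length $k\ge1$. Put
\[ \partial(b_{i_1}\cdots b_{i_k})=\sum_{p=1}^k(-1)^{p-1}b_{i_1}\cdots b_{i_p}b_{i_p}\cdots b_{i_k},\qquad \partial(1)=0. \]
By \eqref{eq leibniz} and Lemma \ref{lem basic}, $du\equiv2\partial u$ modulo $F_{k-1}$. Write $u=b_iv$, where $b_i$ is the first letter. Then $\partial u=b_iu-b_i\partial v$, and all the words on the right are ordered. Hence, modulo $F_{k-1}$,
\[ Kdu\equiv u-\partial v\qquad\text{and}\qquad dKu=\tfrac12dv\equiv\partial v. \]
Adding these proves the lemma.
\end{proof}

Property (**) concerns only $\cA$, so we average. The maps $\tau_i(h)=(-1)^{|h|}c_ihc_i^{-1}$ are commuting involutions. Their common fixed space consists of the elements which supercommute with all the $c_i$, and it is stable under $\Ad(W)$. Thus
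\[ P=\Big(\frac1{|W|}\sum_{w\in W}\Ad(w)\Big)\prod_{i=1}^n\frac{1+\tau_i}2 \]
is a projection of $\cH$ onto $\cA$. The automorphisms $\tau_i$ and $\Ad(w)$ fix $D$, and they preserve parity and each $F_k$. Therefore $P$ commutes with $d$, and it too preserves parity and each $F_k$. Put
\[ R=1-dPK, \]
which is an even operator.

\begin{proposition}\label{prop descent}
Assume \textup{(**)}. If $h\in\cA\cap F_k$ and $dh\in\cS$, then
\[ R^kh\in\cA\cap\cS,\qquad h-R^kh\in d(\cA),\qquad dh=0. \]
\end{proposition}

\begin{proof}
Let $k\ge1$. Since $Kdh=0$, Lemma \ref{lem key} gives
\[ Rh=P(h-dKh)\in\cA\cap F_{k-1}. \]
Also $h-Rh\in d(\cA)$, so $dRh=dh$ by (**). We may therefore repeat the step with $Rh$. After $k$ steps we reach $R^kh\in\cA\cap F_0$, and $dh=dR^kh\in d(\cS)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm centers}]
Let $z\in Z(\cH)_0\cap F_k$. Then $z\in\cA$ and $dz=0$. By Proposition \ref{prop descent}, the element $\zeta(z)=R^kz$ lies in $(\cA\cap\cS)_0=Z(\cS)_0$, and $z-\zeta(z)\in\im d$.

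For uniqueness, suppose that $s\in Z(\cS)_0$ equals $dh$ for some $h\in\cH$. Then $s=Ps=d(Ph)$, and Proposition \ref{prop descent} applied to $Ph$ gives $s=0$.

By uniqueness, $\zeta$ is linear and $\zeta(1)=1$. If $z-\zeta(z)=dh$ and $z'-\zeta(z')=dh'$, then \eqref{eq leibniz} gives
\[ zz'-\zeta(z)\zeta(z')=(dh)z'+\zeta(z)\,dh'=d\big(hz'+\zeta(z)h'\big). \]
So $\zeta(zz')=\zeta(z)\zeta(z')$, again by uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm vogan}]
By Lemma \ref{lem basic}(1), $\ker\pi(D)$ and $\im\pi(D)$ are stable under $\cS$. They are also stable under $Z(\cH)_0$, so both algebras act on $H_D(X)$. For $z\in Z(\cH)_0$, write $z-\zeta(z)=Dh+hD$ with $h$ odd. If $x\in\ker\pi(D)$, then
\[ \pi(z-\zeta(z))x=\pi(D)\pi(h)x. \]
The left side lies in $\ker\pi(D)$ and the right side in $\im\pi(D)$. Hence $z$ and $\zeta(z)$ act in the same way on $H_D(X)$. On a nonzero image of $U$ in $H_D(X)$, they act by $\chi_\pi(z)$ and $\chi_\sigma(\zeta(z))$ respectively.
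\end{proof}

\section{The square of the Dirac element}\label{s square}

In this section we assume only (*). This is enough for Lemma \ref{lem basic} and for the properties of $P$. In \cite[Section 4]{Ch}, property (**) is checked for the classical types by computing $D^2$ with root systems. We show that it always holds. For Drinfeld's Hecke algebras the corresponding question is treated in \cite[Section 2]{Ci}, and there the Casimir element can fail to be central.

\begin{theorem}\label{thm square}
If $\cH$ has property \textup{(*)}, then
\[ D^2=\Omega_{\cH}-\Omega_{\cS} \]
for some $\Omega_{\cH}\in Z(\cH)_0$ and $\Omega_{\cS}\in Z(\cS)_0$. In particular, $\cH$ has property \textup{(**)}.
\end{theorem}

\begin{proof}
We first show that $W$ permutes the $b_i$. Conjugating $c_ia_i+a_ic_i=0$ by $w$ gives
\[ \sum_{j\ne l}m_{ji}(w)m_{li}(w)\,a_jc_l=0. \]
So each column of the orthogonal matrix $(m_{ji}(w))$ has only one nonzero entry, and it is a signed permutation matrix. Hence $wb_iw^{-1}=b_{w(i)}$ for a permutation $i\mapsto w(i)$.

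Let $\mathrm{Cl}$ be the algebra generated by the $c_i$. Each $s\in\cS_0$ is uniquely a sum $\sum_ws^w$ with $s^w\in\mathrm{Cl}_0\,w$. As $\mathrm{Cl}_0$ commutes with the $b_j$, we have $s^wb_j=b_{w(j)}s^w$, and so
\begin{equation}\label{eq comm}
[s,b_j]=\sum_{w\in W}(b_{w(j)}-b_j)s^w.
\end{equation}
Moreover, by \eqref{eq leibniz} and Lemma \ref{lem basic},
\begin{equation}\label{eq dd}
[D^2,b_j]=d(2b_j^2+r_j)=2[d(b_j),b_j]=2[r_j,b_j].
\end{equation}

We claim that $r_j^w=r_k^w$ whenever $w$ moves both $j$ and $k$. Let $j\ne k$ and put $\rho=r_j-r_k$. The derivation $[\frac12D^2-r_k,\,\cdot\,]$ preserves $\cS$. By \eqref{eq dd}, it kills $b_k$ and sends $b_j$ to $[\rho,b_j]$. Applying it to $b_jb_k+b_kb_j\in\cS$ and using \eqref{eq comm}, we get
\[ \sum_{w\in W}q_w\rho^w\in\cS,\qquad\text{where}\quad q_w=(b_{w(j)}-b_j)b_{w(k)}+b_k(b_{w(j)}-b_j). \]
Distinct $b_i$ anticommute modulo $\cS$. So modulo $\cS$, each $q_w$ is a $\mathbb C$-linear combination of ordered words of length $2$. By Lemma \ref{lem basic}(3) and the decomposition $\cS=\bigoplus_w\mathrm{Cl}\,w$, we have $\rho^w=0$ whenever this combination is nonzero. If $w$ interchanges $j$ and $k$, then $q_w=b_k^2-b_j^2$. If $w$ moves both without interchanging them, then $-b_kb_j$ is the only one of the four terms of $q_w$ with index set $\{j,k\}$. In either case the combination is nonzero, which proves the claim.

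We can now define $\omega\in\cS_0$ by $\omega^w=2r_j^w$, where $j$ is any index moved by $w$, and $\omega^w=0$ if there is no such index. By \eqref{eq comm} and \eqref{eq dd},
\[ [\omega,b_j]=2[r_j,b_j]=[D^2,b_j]\qquad\text{for all } j. \]
Thus $D^2-\omega$ commutes with every $b_j$. So does $\Omega_{\cH}=P(D^2-\omega)$, because the $\tau_i$ fix the $b_j$ and $W$ permutes them. As an even element of $\cA$, $\Omega_{\cH}$ also commutes with $\cS$, and so it is central. Put $\Omega_{\cS}=-P\omega\in Z(\cS)_0$. Since $P(D^2)=D^2$, we obtain $D^2=\Omega_{\cH}-\Omega_{\cS}$. Both terms commute with $\cA$, which gives (**).
\end{proof}

\begin{corollary}
Theorems \ref{thm centers} and \ref{thm vogan} hold for every algebra with property \textup{(*)}.
\end{corollary}

In particular they hold for the degenerate affine Hecke-Clifford algebras of types $A_{n-1}$, $B_n$ and $D_n$, which are shown to have property (*) in \cite[Section 4]{Ch}.

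\begin{example}
The element $\Omega_{\cH}=D^2+\Omega_{\cS}$ lies in $\sum_ib_i^2+\cS$. Hence $K\Omega_{\cH}=\frac12D\in\cA$, and one step of the descent gives
\[ \zeta(\Omega_{\cH})=R\,\Omega_{\cH}=\Omega_{\cH}-\tfrac12d(D)=\Omega_{\cH}-D^2=\Omega_{\cS}. \]
\end{example}

\end{document}
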